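\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\teich}{\mathcal{T}}
\newcommand{\Bb}{\partial^{B}}
\newcommand{\Rbb}{\partial^{RB}}
\newcommand{\QD}{\mathcal{Q}}
\newcommand{\Sec}{\mathcal{S}}
\newcommand{\XX}{\mathcal{X}}

\begin{document}
\title{Minimality of reduced Bers boundaries of Teichm\"uller spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30F40, 30F60, 32G15}
\keywords{Kleinian group, Bers embedding, Teichm\"uller space, plumbing}

\begin{abstract}
Ohshika proved that the Bers compactification becomes independent of its basepoint once every quasi-conformal deformation space in the boundary is collapsed. We prove that no smaller collapse suffices, and thereby determine all $T_0$ quotients of the Bers boundary which are independent of the basepoint, or to which the action of the mapping class group extends. We show that the boundary points at which all mapping classes are continuous are exactly the quasi-conformally rigid ones. We also show that the change between any two distinct basepoints is discontinuous on a dense subset of the boundary, and give a new sufficient condition for its continuity at a point, which is also necessary in many cases.
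\end{abstract}
\maketitle

\section{Introduction}
The compactification of Teichm\"uller space constructed by Bers \cite{Be1} requires a basepoint, namely the conformal structure which is kept fixed on one side of a quasi-Fuchsian group. Bers showed in \cite{Be2} that mapping classes extend continuously to the quasi-conformally rigid points of the boundary. Kerckhoff and Thurston \cite{KT} then exhibited pairs of basepoints for which the natural map between the slices has no continuous extension, and a slice in genus two to whose boundary the action of the mapping class group does not extend. Thurston conjectured that these defects disappear when each quasi-conformal deformation space in the boundary is collapsed to a point. This was proved by Ohshika \cite{Oh2}, who called the quotient the reduced Bers boundary.

Ohshika's theorem has a price: the quotient is not Hausdorff, and it forgets the conformal structures at infinity of boundary groups. The examples of Kerckhoff and Thurston show that some points must be identified, but they leave open how many. Our main result, Theorem \ref{main}, says that all of Ohshika's identifications are forced. Whenever the Teichm\"uller space has complex dimension at least $2$, and for every basepoint, \emph{a $T_0$ quotient of the Bers boundary gives a compactification independent of the basepoint if and only if it is a quotient of the reduced Bers boundary}. Likewise, the action of the mapping class group, or of a subgroup of finite index, extends if and only if we have an equivariant quotient of the reduced Bers boundary. It follows that the only Hausdorff compactification of either kind is the one-point compactification (Corollary \ref{hausdorff}). The same proof gives the converse of Bers' theorem: \emph{if all mapping classes are continuous at a boundary point, then that point is quasi-conformally rigid} (Corollary \ref{converse}). In dimension $1$ every boundary point is rigid, and these questions do not arise.

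In \S\ref{sec:detect} we turn to a single change of basepoint. We show that it is continuous at a boundary group whenever it leaves the stabilisers of the non-invariant components of the region of discontinuity unchanged up to conjugacy (Theorem \ref{criterion}). In particular, at every boundary point, rigid or not, continuity holds for a positive-dimensional family of new basepoints. We prove that this condition is also necessary for a large class of boundary groups, which comprises all of them in dimension $2$; we have not been able to prove its necessity in general. What we prove suffices to extend the theorem of Kerckhoff and Thurston to all surfaces of dimension at least $2$ and all slices: \emph{the change between any two distinct basepoints is discontinuous on a dense subset of the boundary}. Thus a mapping class extends continuously to a Bers compactification only if it fixes the basepoint (Theorem \ref{allpairs}).

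The sequences which we use are iterates of a Dehn twist, an idea taken from \cite{KT}. In \S\ref{sec:twist} we express their limits through plumbing in horocyclic coordinates, a construction studied by Kra \cite{Kr} and Earle--Marden \cite{EM}. Changing the basepoint changes these coordinates, and so moves the limit along a holomorphic disc in a deformation space. In \S\ref{sec:compare} we compute the leading terms of these discs by variations of Schiffer type. In \S\ref{sec:minimal} we deduce that no proper non-empty closed subset of a deformation space is stable under them.

\section{Preliminaries}
\subsection{Bers slices and end invariants}
Let $S$ be an oriented surface of finite type with $d=\dim_{\mathbb C}\teich(S)\geq 2$. We write $qf(m,y)$ for the quasi-Fuchsian group with lower conformal structure $m\in\teich(\bar S)$ and upper conformal structure $y\in\teich(S)$. The closure of the image of $qf(m,\cdot)$ in the space of Kleinian surface groups is the Bers compactification $\bar B_m=\teich(S)\cup\Bb_m$. It is compact and metrisable.

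An {\sl end invariant} $\nu$ consists of a multiple curve $P$ on $S$, possibly empty, together with either a marked conformal structure of finite type or a minimal filling lamination on each component of $S\setminus P$. We call these components {\sl conformal} and {\sl degenerate pieces} respectively. A conformal piece other than a thrice-punctured sphere is {\sl flexible}, and all the other pieces are {\sl rigid}. The product of the Teichm\"uller spaces of the flexible pieces is denoted by $T_\nu$. We regard a point of $T_\nu$ as an end invariant with the same curves and laminations as $\nu$. We use the following known facts, which hold also for $d=1$.

\begin{enumerate}
\item[(F1)] Each end invariant $\nu$ is realised by a unique point $\rho_m(\nu)$ of $\bar B_m$, with parabolic curves $P$, and every point arises in this way (\cite{Oh1}, \cite{BCM}). The lower component of the region of discontinuity is invariant, and its frontier is the limit set. The other components cover the conformal pieces and have quasi-Fuchsian stabilisers (\cite{Ma}). The quasi-conformal deformation space of $\rho_m(\nu)$ in $\bar B_m$ is $\rho_m(T_\nu)$, and $\rho_m$ is holomorphic on $T_\nu$. The group $\rho_{m'}(\nu)$ is obtained from $\rho_m(\nu)$ by a deformation supported on the lower component.
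\item[(F2)] The translation length of an element is at most twice its hyperbolic length on the conformal boundary (\cite{Be1}).
\item[(F3)] Suppose that Kleinian surface groups $\rho_i$ converge to $\rho$, that weighted curves $r_i\gamma_i$ converge to a measured lamination $\lambda$, and that $r_i\ell_{\rho_i}(\gamma_i)\to0$. Then each component of $\lambda$ is a parabolic curve or an ending lamination of $\rho$ (\cite{Br}).
\item[(F4)] Maximal cusps, for which $P$ is a pants decomposition, are dense in $\Bb_m$ (\cite{Mc1}).
\end{enumerate}
A boundary point $\rho_m(\nu)$ is {\sl quasi-conformally rigid} if $T_\nu$ is a point.

\begin{lemma}\label{recognise}
Let $\rho\in\bar B_m$, and let $W$ be a component of the complement of some parabolic curves of $\rho$. Suppose that $W$ has a conformal structure of finite type whose universal cover admits a univalent map $f$ to the sphere, equivariant under $\rho|\pi_1(W)$. Then $W$, with this structure, is a conformal piece of $\rho$, and the image of $f$ is a component covering it.
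\end{lemma}
\begin{proof}
The group $K=\rho(\pi_1(W))$ acts freely on the image of $f$, so this image lies in the region of discontinuity of $K$. It is a whole component, since a puncture with parabolic holonomy cannot be filled in. By orientation it is an upper component. Thus $\mathbb H^3/K$ has a single upper end, which is geometrically finite with the given conformal structure. The upper ends of the manifold of $\rho$ which lie over $W$ lift homeomorphically to upper ends of $\mathbb H^3/K$, and the lemma follows.
\end{proof}

\subsection{Changes of basepoint}
Let $L_{m,m'}$ be the set of pairs $(\nu,\nu')$ for which some sequence $y_i\in\teich(S)$ satisfies $qf(m,y_i)\to\rho_m(\nu)$ and $qf(m',y_i)\to\rho_{m'}(\nu')$. It corresponds to a closed subset of $\bar B_m\times\bar B_{m'}$. By the compactness of quasi-conformal maps, such a pair has $\nu'\in T_\nu$.

\begin{lemma}\label{diagonal}
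For every end invariant $\nu$ we have $(\nu,\nu)\in L_{m,m'}$.
\end{lemma}
\begin{proof}
Suppose first that $\nu$ has no degenerate pieces. Remove shrinking discs around the punctures coming from $P$ and glue the boundaries, to get $y_i\in\teich(S)$ in which the lengths of the curves of $P$ tend to $0$. These curves are parabolic in any limit of $qf(m,y_i)$, by (F2). For each piece, normalised Riemann maps of the upper components subconverge to an equivariant univalent map on the universal cover of that piece. By Lemma \ref{recognise}, the limit is $\rho_m(\nu)$, whatever $m$ is.

In general, replace each lamination by pants decompositions of its piece containing curves which converge to it projectively. By (F3) and Lemma \ref{recognise}, the resulting end invariants $\nu_i$ satisfy $\rho_m(\nu_i)\to\rho_m(\nu)$ for every $m$. Now use the closedness of $L_{m,m'}$.
\end{proof}

\begin{definition}
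The change of basepoint from $m$ to $m'$ is {\sl continuous at} $\rho_m(\nu)$ if the map $qf(m,y)\mapsto qf(m',y)$ has a limit there. Equivalently, $(\nu,\nu')\in L_{m,m'}$ only for $\nu'=\nu$.
\end{definition}

A mapping class $h$ induces a homeomorphism $\bar B_{h^{-1}m}\to\bar B_m$ taking $qf(h^{-1}m,y)$ to $qf(m,hy)$. Hence the action of $h$ on the slice based at $m$ is continuous at a boundary point exactly when the change from $m$ to $h^{-1}m$ is.

The reduced Bers boundary $\Rbb_m$ is obtained from $\Bb_m$ by collapsing each $\rho_m(T_\nu)$ to a point, and $\teich(S)\cup\Rbb_m$ has the quotient topology. It is a $T_0$ space by \cite[\S4]{Oh2}.

\begin{theorem}[Ohshika \cite{Oh2}]\label{ohshika}
The identity of $\teich(S)$ extends to a homeomorphism $\teich(S)\cup\Rbb_m\to\teich(S)\cup\Rbb_{m'}$ taking the class of $\rho_m(\nu)$ to that of $\rho_{m'}(\nu)$. Consequently the mapping class group acts on $\teich(S)\cup\Rbb_m$ by homeomorphisms.
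\end{theorem}

\subsection{Projective structures}
For a Riemann surface $W$ of finite type, let $\QD(W)$ be the space of integrable holomorphic quadratic differentials. We only consider projective structures on $W$ which differ from the Fuchsian one by an element of $\QD(W)$. They form an affine space, in which those with univalent developing map and quasi-Fuchsian holonomy form a bounded domain $B(W)$. This is the Bers slice with fixed upper structure $W$. At a puncture $p$, normalise the developing map $z$ so that the holonomy is $z\mapsto z+1$ and $q=e^{2\pi iz}$ vanishes at $p$. Then $q$ is a local coordinate, unique up to a constant factor, called the {\sl horocyclic coordinate}.

For $Y=(Y_j)\in T_\nu$, the cotangent space of $T_\nu$ is $\QD(Y)=\bigoplus\QD(Y_j)$. A {\sl section} is a choice $\sigma(Y)$ of projective structures on the $Y_j$ depending holomorphically on $Y\in T_\nu$. The upper components of $\rho_m(Y)$ define a section $\sigma^m$ with $\sigma^m(Y)\in\prod B(Y_j)$. By Nehari's inequality the $\sigma^m$ form a normal family.

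Fix a basepoint $m_0$ and a subgroup $\Gamma$ of finite index in the mapping class group. Let $\Sec$ be the closure of $\{\sigma^m\mid m\in\Gamma m_0\}$ under locally uniform convergence.

\begin{lemma}\label{sections}
For any pants decompositions $C_j$ of the flexible pieces, $\Sec$ contains the section whose $j$-th component at $Y$ is the maximal cusp in $\partial B(Y_j)$ with parabolic curves $C_j$. Moreover, for each $Y$, the set $\Phi=\{\sigma(Y)-\sigma^{m_0}(Y)\mid\sigma\in\Sec\}\subset\QD(Y)$ has the following properties.
\begin{enumerate}
\item A polynomial on $\QD(Y)$ which vanishes on $\Phi$ vanishes identically.
\item Every non-zero element of $\QD(Y_j)$ has a positive multiple which is the $j$-th component of an element of $\Phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h\in\Gamma$ be a positive power of the product of the Dehn twists along all the curves of the $C_j$. For $\gamma\in C_j$, take a curve $\beta\subset Y_j$ crossing $\gamma$ and no other curve of $C_j$. The length of $h^k(\beta)$ in $\rho_{h^km_0}(Y)$ is bounded by (F2), and $h^k(\beta)/k$ converges to a multiple of $\gamma$. By (F3), applied to the surface $Y_j$, the curve $\gamma$ is parabolic for every limit of the $j$-th component of $\sigma^{h^km_0}(Y)$. This proves the first assertion.

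By (F4) and the compactness of $\Sec$, the set $\Phi$ contains $\prod\partial B(Y_j)-\sigma^{m_0}(Y)$. Now (1) follows from the maximum principle in each factor, and (2) from the fact that $\sigma^{m_0}(Y)$ is an interior point of the bounded set $\prod B(Y_j)$.
\end{proof}

\subsection{Plumbing}\label{plumbing}
Let $\nu$ be the end invariant of a boundary point which is not quasi-conformally rigid. Choose a flexible piece and a puncture $p$ of it coming from a curve $c\in P$. There are two cases.
\begin{itemize}
\item In the {\sl flexible case}, the other side of $c$ also lies in a flexible piece, possibly the same one. We denote the puncture on that side by $p^*$, and the union of $c$ and all the flexible pieces by $\Sigma$.
\item In the {\sl rigid case}, the other side of $c$ lies in a rigid piece. We take a thrice-punctured sphere $\Pi$ with its Fuchsian structure and a puncture $p^*$ of $\Pi$. We let $\Sigma$ be the union of the flexible pieces, with $\Pi$ attached along $c$.
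\end{itemize}
In both cases $\Sigma$ may be disconnected, and $\teich(\Sigma\setminus c)=T_\nu$.

Fix $Y^0\in T_\nu$ and a section $\sigma_0$, and scale the horocyclic coordinates of $\sigma_0$ at $p$ and $p^*$ holomorphically in $Y$ near $Y^0$. For any other section $\sigma$, scale its horocyclic coordinates $q,q^*$ to have the same derivatives at $p,p^*$ as those of $\sigma_0$. Given a compact family of sections, we may assume that $\{|q|<4\}$ and $\{|q^*|<4\}$ are disjoint embedded discs. Remove $\{|q|\le|t|/4\}$ and $\{|q^*|\le|t|/4\}$ from $Y$ (together with $\Pi$ in the rigid case), and glue the remaining annuli by $qq^*=t$. We call the result $Z_\sigma(Y,t)$, and the glued annulus its {\sl neck}.

Let $\tau$ be the Dehn twist along $c$. We use the following standard theorem (\cite{HK}; see also \cite[Chapter XI]{ACG}). The union of $\teich(\Sigma)/\langle\tau\rangle$ and $T_\nu$ is a complex manifold carrying a universal family of marked curves, and $Z_\sigma$ maps a neighbourhood of $(Y^0,0)$ biholomorphically onto a neighbourhood of $Y^0$ in it. Since $Z_\sigma(Y,t)$ is a holomorphic function of $Y$, $\sigma(Y)$ and $t$, these neighbourhoods can be taken uniformly over a compact family of sections. We set $Z_t=Z_{\sigma_0}(Y^0,t)$ and define $Y_\sigma(t)\in T_\nu$ by
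\begin{equation}\label{disc}
Z_\sigma(Y_\sigma(t),t')=Z_t\quad\text{for some small }t'.
\end{equation}
Thus $Y_\sigma$ is a holomorphic disc with $Y_\sigma(0)=Y^0$, depending continuously on $\sigma$.

\section{Limits of iterated Dehn twists}\label{sec:twist}
We now show that these discs consist of limit points for changes of basepoint.

\begin{proposition}\label{twist}
Let $\sigma_0=\sigma^{m_0}$. There is $\epsilon>0$ such that $(Y^0,Y_{\sigma^m}(t))\in L_{m_0,m}$ for every basepoint $m$ and every $t$ with $0<|t|<\epsilon$.
\end{proposition}
\begin{proof}
In each degenerate piece of $\nu$, choose pants decompositions containing curves which converge projectively to its lamination. Let $P_i$ be the union of $P$ and the $i$-th decompositions. The complement of $P_i\setminus c$ consists of a copy of $\Sigma$ and pairs of pants. We identify this copy with $\Sigma$ by a homeomorphism which is the identity on the flexible pieces, and which is independent of $i$ unless $c$ is adjacent to a degenerate piece. Lift $Z_t$ to $\teich(\Sigma)$, and let $\nu_i$ be the end invariant with multiple curve $P_i\setminus c$ and conformal structure $\tau^i(Z_t)$ on $\Sigma$. We shall prove that
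\begin{equation}\label{limit}
\rho_m(\nu_i)\longrightarrow\rho_m(Y_{\sigma^m}(t))\quad\text{for every }m.
\end{equation}
Since $Y_{\sigma_0}(t)=Y^0$ and $(\nu_i,\nu_i)\in L_{m_0,m}$, this implies the proposition.

Let $\rho$ be the limit of a subsequence of $\rho_m(\nu_i)$. The curves of $P\setminus c$ are parabolic for $\rho$, and the laminations of $\nu$ are ending laminations of $\rho$ by (F3). The curve $c$ is parabolic too. This is automatic if it bounds a degenerate piece. Otherwise take a curve $\beta\subset\Sigma$ crossing $c$, and apply (F2) and (F3) to $\tau^i(\beta)/i$.

For each component of $Z_t$, the group $\rho_m(\nu_i)$ gives a univalent map of its universal cover, equivariant under a representation $\theta_i$. Normalise these maps by M\"obius transformations to have a fixed $2$-jet at a point. After passing to a subsequence, they converge to a univalent map $f$, equivariant under $\theta=\lim\theta_i$. The twist $\tau$ acts by conjugation on the fundamental group of each component of $\Sigma\setminus c$. Therefore $\theta$ and $\rho$ are conjugate on the fundamental group of each flexible piece. In particular $\theta(c)$ is parabolic.

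Normalise $\theta(c)$ to be $z\mapsto z+1$. Then $u=e^{\pm2\pi if}$ maps the neck univalently onto an essential annulus in $\mathbb C^*$. Let $x$ be the coordinate of $\sigma_0$ at $p$, and choose the sign so that $u$ and $x$ wind in the same direction. An essential annulus of large modulus in $\mathbb C^*$ contains a circle centred at $0$. Hence, for a universal constant $R$ and small $t$, the annulus $|t|^{1/2}/R<|x|<R|t|^{1/2}$ contains a curve $|u|=r$. Cut $Z_t$ along this curve, and cap the two boundaries by the punctured discs $0<|u|\le r$ and $r\le|u|<\infty$. We obtain a point $Y'\in T_\nu$ with a projective structure, together with a thrice-punctured sphere in the rigid case.

The developing maps of the capped surfaces are still univalent. Indeed, let $U$ be the image under $f$ of a lift of a component of the cut surface. Its boundary lines are round circles with a parabolic fixed point removed. The connected set $U$ misses each of these circles, and the corresponding cap develops onto the disc on the other side. Each such open disc misses the closure of $U$, which contains all the circles. So distinct discs are disjoint, and univalence follows.

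By Lemma \ref{recognise}, we have $\rho=\rho_m(Y')$, and the projective structure on $Y'$ is $\sigma^m(Y')$. In the rigid case the structure on the thrice-punctured sphere is the Fuchsian one. The functions $u$ and $1/u$ are horocyclic coordinates on the caps. Thus $Z_t$ is obtained by plumbing $Y'$ in the horocyclic coordinates of $\sigma^m$, with some parameter $t'$.

It remains to check that $(Y',t')\to(Y^0,0)$ as $t\to0$, uniformly in $m$ and in the choice of subsequence. Scale $u$ to equal $1$ at $x=1$. As $t\to0$, any sequence of such functions subconverges on $0<|x|<4$ to a univalent function on the disc which vanishes at $0$. Interpolate between $u$ and its limit on a fixed annulus, and do the same at $p^*$. This gives quasi-conformal maps $Y^0\to Y'$ with dilatation tending to $1$. The caps are surrounded by annuli whose moduli tend to infinity, so $t'\to0$ as well. The local injectivity of $Z_{\sigma^m}$, which is uniform in $m$, now gives $Y'=Y_{\sigma^m}(t)$. This proves \eqref{limit}.
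\end{proof}

\section{Comparing two plumbings}\label{sec:compare}
We keep the notation of \S\ref{plumbing}. Expand $Q\in\QD(Y)$ in horocyclic coordinates as
\[
Q=\sum_{n\ge1}Q_nq^n\,(dq/q)^2\ \text{ at }p,\qquad Q=\sum_{n\ge1}Q^*_nq^{*n}\,(dq^*/q^*)^2\ \text{ at }p^*,
\]
with $Q_n^*=0$ in the rigid case. Linearising the Schwarzian derivative shows that adding $s\varphi$ to a projective structure changes its horocyclic coordinate at the rate
\begin{equation}\label{linear}
\dot q/q=\sum_{n\ge1}\varphi_nq^n/n^3.
\end{equation}
In particular, the coordinate of $\sigma+\varphi$ is $q+\varphi_1q^2+\cdots$. In this new coordinate, the first two coefficients of $Q$ are
\begin{equation}\label{change}
Q_1\quad\text{and}\quad Q_2-3\varphi_1Q_1.
\end{equation}
We put $N(\varphi)=\varphi_2-\frac32\varphi_1^2$, and define $N^*(\varphi)$ similarly at $p^*$.

In the flexible case, let $\pi:T_\nu\to T'$ be the map which fills in $p$ and $p^*$. Here a sphere with at most three punctures has a point as its Teichm\"uller space, and a torus has the upper half-plane. This map is a holomorphic submersion with connected fibres, and it identifies the cotangent space of $T'$ with $\{Q\mid Q_1=Q_1^*=0\}$. By the Riemann--Roch theorem, $Q\mapsto Q_1$ is a non-zero functional unless $p$ lies on a once-punctured torus. In that case it is zero, and $Q_2\neq0$ unless $Q$ vanishes on the torus. The same holds at $p^*$.

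Differences of points in $T_\nu$ and $T'$ are taken in holomorphic charts. The pairing with cotangent vectors is normalised, by a universal constant, so that \eqref{pairing} below holds.

\begin{proposition}\label{expansion}
Let $\sigma$ be a section, $\varphi=\sigma(Y^0)-\sigma_0(Y^0)$, $\delta(t)=Y_\sigma(t)-Y^0$ and $Q\in\QD(Y^0)$. Take coefficients in the coordinates of $\sigma_0(Y^0)$.
\begin{enumerate}
\item We have $\langle Q,\delta(t)\rangle=-t\,(Q_1\varphi_1^*+Q_1^*\varphi_1)+O(t^2)$.
\item In the flexible case, $\pi(Y_\sigma(t))-\pi(Y^0)=O(t^2)$, and if $Q_1=Q_1^*=0$, then
\[
\langle Q,\pi(Y_\sigma(t))-\pi(Y^0)\rangle=-\tfrac{t^2}{8}\bigl(Q_2N^*(\varphi)+Q_2^*N(\varphi)\bigr)+O(t^3).
\]
\item If $p^*$ lies on a once-punctured torus, then $\delta(t)=O(t^2)$. If moreover a section $\sigma'=\sigma+\psi$ agrees with $\sigma$ on the piece containing $p$, for all $Y$, then
\[
\langle Q,Y_{\sigma'}(t)-Y_\sigma(t)\rangle=-\tfrac{t^2}{8}(Q_2-3\varphi_1Q_1)\,\psi_2^*+O(t^3).
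\]
\item In the rigid case, suppose that $\varphi_k=Q_k=0$ for all $k<n$. Then $\delta(t)=O(t^{n+1})$ and
\[
\langle Q,\delta(t)\rangle=\kappa_nQ_n\varphi_n\,t^{2n}+O(t^{2n+1}),
\]
where $\kappa_n$ is a non-zero constant.
\end{enumerate}
\end{proposition}

For (4) we need a fact about the thrice-punctured sphere. For $l\ge1$ there is a unique holomorphic vector field $v_l$ on $\Pi$ which vanishes at the two punctures other than $p^*$ and has an expansion
\[
v_l=\Bigl(q^{*-l}+\sum_{k\ge0}K_{lk}\,q^{*k}\Bigr)q^*\partial_{q^*}.
\]
The $K_{lk}$ are bounded. Indeed, $v_l$ is obtained by cutting off its principal part in $2\le|q^*|\le3$ and solving a $\bar\partial$-equation on the sphere with bounded data.

\begin{lemma}\label{nonzero}
For every $n\ge1$ we have $K_{nn}\ne0$.
\end{lemma}
\begin{proof}
Rescaling $q^*$ multiplies $K_{nn}$ by a non-zero number. So we may take $\Pi=\mathbb H^2/\Gamma_0(4)$, $p^*=\infty$ and $q^*=e^{2\pi iz}$. The function $q^{*-n}+\sum K_{nk}q^{*k}$ is modular of weight $-2$, and is bounded at the other two cusps. By Bol's identity, its third derivative is modular of weight $4$. Hence
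\[
E=q^{*-n}-\sum_{k\ge1}(k/n)^3K_{nk}\,q^{*k}
\]
has weight $4$ and vanishes at the other two cusps. As $\QD(\Pi)=0$, there are no cusp forms of weight $4$. Therefore $E$ is the Poincar\'e series of weight $4$ and index $-n$. Petersson's formula for its coefficients (see \cite[Chapter 6]{BFOR}) gives
\[
-K_{nn}=2\pi\sum_{j\ge1}\frac{\mathrm{Kl}(-n,n;4j)}{4j}\,I_3\Bigl(\frac{\pi n}{j}\Bigr).
\]
Here $I_3$ is the modified Bessel function, and $\mathrm{Kl}(-n,n;b)=\sum_ae^{2\pi in(a-a^{-1})/b}$, summed over the units $a$ modulo $b$. We have $\mathrm{Kl}(-n,n;4)=2$ and $|\mathrm{Kl}(-n,n;4j)|\le2j$. Since $I_3(x)/x^3$ is positive and increasing, $I_3(\pi n/j)\le j^{-3}I_3(\pi n)$. As $\sum_{j\ge2}j^{-3}<1$, the first term dominates the others.
\end{proof}

\begin{proof}[Proof of Proposition \ref{expansion}]
We first compare any two sections $\sigma$ and $\sigma+\psi$. For $0\le s\le1$ and small $t\neq0$, write $Z_t=Z_{\sigma+s\psi}(Y_s,t_s)$ as in \eqref{disc}. Then $Y_s=Y^0+O(t)$ and $t_s=O(t)$. These plumbings are canonically identified with the fixed surface $Z_t$. Their coordinates $q=q_s$ and $q^*=q_s^*$ thus become functions on annuli in $Z_t$, depending analytically on $s$. A dot denotes $d/ds$, and $C$ denotes constants independent of $s$, $t$ and the indices of coefficients. For now, coefficients are taken on $Y_s$ in the coordinates $q_s,q_s^*$.

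On the neck, write
\[
X=\dot q/q=\sum_{n\in\mathbb Z}x_nq^n,\qquad X^*=\dot q^*/q^*=\sum_{n\in\mathbb Z}x_n^*q^{*n}.
\]
Differentiating $qq^*=t_s$ gives
\begin{equation}\label{neck}
x_{-n}=-t_s^nx_n^*,\qquad x_{-n}^*=-t_s^nx_n\quad(n\ge1),\qquad \dot t_s/t_s=x_0+x_0^*.
\end{equation}
Split $X=X_++X_-$ into the terms with $n\ge0$ and those with $n<0$, and similarly for $X^*$. Put
\[
\eta_0=\sup_{|q|=2}|X_-|,\qquad \eta=\eta_0+\sup_{|q^*|=2}|X_-^*|.
\]

Let $\chi$ be a smooth function which is $0$ for $|q|\le2$ and $1$ near $|q|\ge3$. We trivialise the family $Y_s$ to first order as follows. Outside the discs of radius $3$ we use the identity of $Z_t$. In the disc around $p$ we use the map under which the coordinate varies at the rate $q(X_++\chi X_-)$, and similarly around $p^*$. The infinitesimal Beltrami coefficient near $p$ is $qX_-\bar\partial\chi$. By Stokes' theorem,
\begin{equation}\label{pairing}
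\langle Q,\dot Y_s\rangle=\sum_{n\ge1}\bigl(Q_nx_{-n}+Q_n^*x_{-n}^*\bigr)\qquad(Q\in\QD(Y_s)).
\end{equation}
In this trivialisation, the horocyclic coordinate varies on $|q|<2$ at the rate $qX_+$. By the chain rule this rate is a sum of two terms. One comes from varying the section, and is given by \eqref{linear}. The other comes from varying the surface. It is bounded on $|q|\le1$ by $C\eta$, since the pulled-back coordinate depends holomorphically on the Beltrami coefficient. Cauchy's estimate yields
\begin{equation}\label{positive}
|x_0|,\ |x_0^*|\le C\eta,\qquad |x_n-\psi_n/n^3|,\ |x_n^*-\psi_n^*/n^3|\le C\eta\quad(n\ge1).
\end{equation}
In the rigid case, the estimates for the $x_n$ hold with $\eta_0$ in place of $\eta$, because a Beltrami coefficient on $\Pi$ does not affect $Y_s$.

By \eqref{neck} and \eqref{positive} we have $\eta\le C|t|(1+\eta)$, so $\eta=O(t)$. In particular $\dot t_s/t_s=O(t)$. Applying this first to the path from $\sigma_0$ to $\sigma$, we obtain $t_s=t(1+O(t))$. Substituting into \eqref{pairing} gives
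\begin{equation}\label{series}
\langle Q,\dot Y_s\rangle=-\sum_{n\ge1}t_s^n\Bigl(\frac{Q_n\psi_n^*+Q_n^*\psi_n}{n^3}+O(t)\Bigr),
\end{equation}
with errors uniform in $n$, and with no term $n=1$ when $Q_1=Q_1^*=0$.

For (1), integrate \eqref{series} along the path from $\sigma_0$ to $\sigma$. For (2), do the same with $Q$ the differential of a coordinate function of $T'$. The leading term is then $n=2$. By \eqref{change}, $Q_2$ and $Q_2^*$ are independent of $s$ up to $O(t)$, while $\psi_2=\varphi_2-3s\varphi_1^2+O(t)$. The integral of the latter is $N(\varphi)+O(t)$, and similarly at $p^*$.

In (3) we have $Q_1^*=\psi_1^*=0$ on every path, so \eqref{series} gives $\dot Y_s=O(t^2)$. Now take the path from $\sigma$ to $\sigma'$, on which $\psi_n=0$ for all $n$. Then $x_1$ and $x_1^*$ are $O(\eta)$, so $\eta\le C(|t|\eta+|t|^2)$ by \eqref{neck}. Hence $\eta=O(t^2)$ and $x_{-1}=O(t^3)$. The only term of order $t^2$ in \eqref{pairing} is $Q_2x_{-2}$, where $Q_2$ is taken in the coordinate of $\sigma$. Now \eqref{change} gives the formula.

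For (4), take the path from $\sigma_0$ to $\sigma$. The part of $Z_t$ on the side of $p^*$ is embedded in the fixed surface $\Pi$ by a map depending on $s$. The derivative of this map is a holomorphic vector field which vanishes at the other two punctures and equals $X^*q^*\partial_{q^*}$ on the neck. Such a field is determined by its principal part, so it equals $\sum_lx^*_{-l}v_l$. With \eqref{neck}, this gives
\begin{equation}\label{bounce}
x_{-k}=\sum_{l\ge1}K_{lk}\,t_s^{k+l}x_l\qquad(k\ge1).
\end{equation}
Let $\Delta$ be the maximum over $s$ of $\eta_0+|Y_s-Y^0|$. For $l<n$ the coefficient $\psi_l$ vanishes at $Y^0$ in every coordinate, so $x_l=O(\Delta)$ by \eqref{positive}. Then \eqref{bounce} and \eqref{pairing} give $\Delta\le C(|t|^2\Delta+|t|^{n+1})$. Hence $\Delta=O(t^{n+1})$, and
\[
x_{-k}=t_s^{k+n}\bigl(K_{nk}\varphi_n/n^3+O(t)\bigr)
\]
uniformly in $k$. Extend $Q$ to the differential of a linear function in the chart. For $k<n$ its coefficient $Q_k$ on $Y_s$ is $O(t^{n+1})$, and contributes $O(t^{2n+2})$ to \eqref{pairing}. The terms with $k>n$ contribute $O(t^{2n+1})$. The term $k=n$ gives the formula with $\kappa_n=K_{nn}/n^3$, which is non-zero by Lemma \ref{nonzero}.
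\end{proof}

\section{Minimality of the reduced Bers boundary}\label{sec:minimal}
For an equivalence relation $\sim$ on $\Bb_{m_0}$, let $\XX=\teich(S)\cup(\Bb_{m_0}/{\sim})$, with the quotient topology. We say that $\XX$ is {\sl independent of the basepoint} if for every $m$ there is a quotient $\XX_m=\teich(S)\cup(\Bb_m/{\sim_m})$ such that the identity of $\teich(S)$ extends to a homeomorphism $\XX\to\XX_m$.

\begin{theorem}\label{main}
Suppose that $\dim_{\mathbb C}\teich(S)\ge2$ and that $\XX$ is a $T_0$ space. Let $\Gamma$ be a subgroup of finite index in the mapping class group.
\begin{enumerate}
\item The space $\XX$ is independent of the basepoint if and only if any two quasi-conformally conjugate points of $\Bb_{m_0}$ are $\sim$-equivalent.
\item The action of $\Gamma$ on $\teich(S)$ extends to an action on $\XX$ by homeomorphisms if and only if $\sim$ is the pull-back of a $\Gamma$-invariant equivalence relation on $\Rbb_{m_0}$.
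\end{enumerate}
\end{theorem}

The heart of the proof is the following proposition.

\begin{proposition}\label{spread}
Let $\nu$ be the end invariant of a boundary point, and let $F\subset T_\nu$ be non-empty and closed. Suppose that $Y'\in F$ whenever $Y\in F$ and $(Y,Y')\in L_{m_0,m}$ for some $m\in\Gamma m_0$. Then $F=T_\nu$.
\end{proposition}
\begin{proof}
We may assume that $T_\nu$ is not a point. Call $Q\in\QD(Y)$ a {\sl normal} at $Y\in F$ if $\mathrm{Re}\langle Q,\cdot\rangle$ is the differential at $Y$ of a real $C^2$ function whose restriction to $F$ has a local maximum at $Y$. If $F\ne T_\nu$, then some ball in a chart lies outside $F$ and touches it, which gives a non-zero normal. So it suffices to prove that every normal vanishes on every flexible piece.

We shall use the following test. Suppose that a holomorphic disc $Y+\delta(t)$ lies in $F$, that $Q$ is a normal at $Y$, and that
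\begin{equation}\label{test}
\delta(t)=O(t^a),\qquad\langle Q,\delta(t)\rangle=At^b+O(t^{b+1}),\qquad b<2a.
\end{equation}
Then $A=0$. Indeed, by Taylor's formula the $C^2$ function varies along the disc by $\mathrm{Re}(At^b)+O(|t|^{b+1})$, and the argument of $t$ is arbitrary.

Fix a flexible piece $W$, choose a puncture $p$ of $W$ as in \S\ref{plumbing}, and put $\sigma_0=\sigma^{m_0}$. For any $Y^0\in F$, Proposition \ref{twist} and the closedness of $F$ show that $Y_\sigma(t)\in F$ for all $\sigma\in\Sec$ and all small $t$. Let $Q$ be a normal at $Y^0$.

Consider first the rigid case. Suppose that $Q\neq0$ on $W$, and let $Q_n$ be its first non-zero coefficient at $p$. By Lemma \ref{sections}(2), we can choose $\sigma\in\Sec$ such that $\varphi=\lambda Q$ on $W$ with $\lambda>0$. By Proposition \ref{expansion}(4), \eqref{test} holds with $a=n+1$, $b=2n$ and $A=\lambda\kappa_nQ_n^2\ne0$. This is a contradiction.

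Now consider the flexible case. We first prove that $Q_1=0$. This is automatic if $W$ is a once-punctured torus, so we assume that it is not.

Suppose that $p^*$ does not lie on a once-punctured torus either. Proposition \ref{expansion}(1), the test with $a=b=1$, and Lemma \ref{sections}(1) give $Q_1\varphi_1^*+Q_1^*\varphi_1=0$ for all $\varphi\in\QD(Y^0)$. Taking $\varphi=Q$ gives $Q_1Q_1^*=0$. If $Q_1\ne0$, then $Q_1^*=0$, and so $\varphi_1^*=0$ for all $\varphi$, which is false.

Suppose next that $p^*$ lies on a once-punctured torus. Let $\sigma$ be any of the sections given by pants decompositions in Lemma \ref{sections}. Let $\sigma'=\sigma+\psi$ be obtained by changing only the curve on that torus, so that $\psi_2^*\neq0$. By Proposition \ref{expansion}(3) and the test with $a=b=2$, the covector $Q$ annihilates the coefficients of $t^2$ in both $Y_\sigma(t)$ and $Y_{\sigma'}(t)$. Subtracting, we get $Q_2-3\varphi_1Q_1=0$, where $\varphi=\sigma(Y^0)-\sigma_0(Y^0)$. By (F4) and the maximum principle, this holds for all $\varphi\in\QD(Y^0)$. Since $\varphi_1$ is a non-zero functional, $Q_1=0$.

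Interchanging $p$ and $p^*$, we also have $Q_1^*=0$. Thus every normal, at every point of $F$, annihilates the tangent space of the fibre of $\pi$. Bony's theorem \cite[\S2]{Bo} says that if a Lipschitz vector field is annihilated by all the normals of a closed set, then any integral curve which meets the set is contained in it. As the fibres of $\pi$ are connected, $F$ is a union of fibres. Composing the $C^2$ function with a local section of $\pi$ through $Y^0$, we see that $Q$ is a normal to the closed set $\pi(F)$ at $\pi(Y^0)$.

We may now apply Proposition \ref{expansion}(2) at any point $Y^1$ of the fibre through $Y^0$, regarding $Q$ as a differential on the filled-in surface. The test in $T'$ with $a=b=2$, together with Lemma \ref{sections}(1), gives
\[
Q_2N^*(\varphi)+Q_2^*N(\varphi)=0\quad\text{for all }\varphi\in\QD(Y^1).
\]
Taking $\varphi=Q$ gives $Q_2Q_2^*=0$. If $Q_2\neq0$, then $Q_2^*=0$ and $N^*$ vanishes identically. This forces $\varphi_1^*=\varphi_2^*=0$ for all $\varphi$, which is false. Hence $Q_2=0$; that is, $Q$ vanishes at the position of $p$ in $Y^1$. As $Y^1$ ranges over the fibre, this position ranges over an open subset of the filled-in piece. Therefore $Q=0$ on $W$.
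\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Both ``if'' parts follow from Theorem \ref{ohshika} by passing to quotients. For the converses, note that in either case we have homeomorphisms $H_m:\XX\to\XX_m$ extending the identity, for all $m\in\Gamma m_0$. In case (2), the relation $\sim_m$ is obtained by transporting $\sim$ by a mapping class.

Write $[\nu]_m$ for the point of $\XX_m$ represented by a boundary point $\rho_m(\nu)$, and $[\nu]$ for the point of $\XX$ represented by $\rho_{m_0}(\nu)$. We claim that if $y_i\in\teich(S)$ and $qf(m,y_i)\to\rho_m(\nu)$, then the set of limits of $\{y_i\}$ in $\XX_m$ is the closure of $[\nu]_m$. Every point of this closure is a limit, and no point of $\teich(S)$ is. The union of $\{y_i\}$ and the preimage of this closure is a closed saturated subset of $\bar B_m$, so there are no other limits.

Let $(\nu,\nu')\in L_{m_0,m}$. By the claim, $H_m$ takes the closure of $[\nu]$ to the closure of $[\nu']_m$. By Lemma \ref{diagonal}, it also takes the closure of $[\nu']$ to that set. Hence $[\nu]$ and $[\nu']$ have the same closure in $\XX$.

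It follows that $F=\{Y\in T_\nu\mid[Y]\text{ lies in the closure of }[\nu]\}$ satisfies the hypotheses of Proposition \ref{spread}, and so equals $T_\nu$. Since $\nu$ may be replaced by any point of $T_\nu$, all the points $[Y]$ with $Y\in T_\nu$ have the same closure. As $\XX$ is $T_0$, they coincide. This proves (1), and shows in case (2) that $\sim$ is pulled back from $\Rbb_{m_0}$.

Finally, in case (2), Lemma \ref{diagonal} and the claim show that the extension of $h\in\Gamma$ takes $[\nu]$ to $[h\nu]$. So the relation on $\Rbb_{m_0}$ is $\Gamma$-invariant.
\end{proof}

The $T_0$ hypothesis was used only to pass from closures to points. Without it, the proof shows that no open set of $\XX$ distinguishes two quasi-conformally conjugate boundary points.

\begin{corollary}\label{hausdorff}
Suppose that the points of $\XX$ are closed, as happens if $\XX$ is Hausdorff. If $\XX$ is independent of the basepoint, or if the action of $\Gamma$ extends to it, then $\XX$ is the one-point compactification of $\teich(S)$.
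\end{corollary}
\begin{proof}
The equivalence classes are closed, and are unions of deformation spaces. By (F2), the deformation space of the geometrically finite groups with the single parabolic curve $\gamma$ accumulates at every maximal cusp in which $\gamma$ is parabolic. So maximal cusps sharing a curve are equivalent. The curve complex of $S$ is connected, hence all maximal cusps are equivalent. By (F4) their class is all of $\Bb_{m_0}$.
\end{proof}

\begin{corollary}\label{converse}
Every element of $\Gamma$ is continuous at a point of $\Bb_{m_0}$ if and only if that point is quasi-conformally rigid.
\end{corollary}
\begin{proof}
The ``if'' part is Bers' theorem; it holds because $(\nu,\nu')\in L_{m_0,m}$ implies $\nu'\in T_\nu$. For the converse, apply Proposition \ref{spread} to $F=\{\nu\}$.
\end{proof}

\section{Detecting points of continuity}\label{sec:detect}
We now fix two basepoints $m$ and $m'$.

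\begin{theorem}\label{criterion}
Let $\nu$ be the end invariant of a boundary point, and consider the condition
\begin{itemize}
\item[$(*)$] for each flexible piece $W$, the restrictions of $\rho_m(\nu)$ and $\rho_{m'}(\nu)$ to $\pi_1(W)$ are conjugate; equivalently, $\sigma^m(\nu)=\sigma^{m'}(\nu)$.
\end{itemize}
If $(*)$ holds, then the change of basepoint from $m$ to $m'$ is continuous at $\rho_m(\nu)$. The converse is true if every flexible piece is adjacent to a rigid piece, or if $\dim_{\mathbb C}T_\nu=1$. In particular it is true for every $\nu$ when $d=2$.
\end{theorem}

We need two known properties of a geometric limit $H$ of an algebraically convergent sequence of quasi-Fuchsian groups $G_i$. The limit sets $\Lambda_{G_i}$ converge to $\Lambda_H$ in the Hausdorff topology, and every $H$-invariant Beltrami coefficient vanishes almost everywhere on $\Lambda_H$. See \cite[\S2]{KT}, \cite[Chapter 2]{Mc2} and \cite{OS}. The second property is also the main ingredient in Ohshika's proof of Theorem \ref{ohshika}.

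\begin{proof}
Assume $(*)$. Let $G=\rho_m(\nu)$, and let $\Omega$ be its lower component. Take a smooth Beltrami coefficient on the lower surface which deforms $m$ to $m'$, and let $\mu$ be its lift to $\Omega$, extended by zero. A solution $g$ of the Beltrami equation for $\mu$ conjugates $G$ to $\rho_{m'}(\nu)$. On each component of the complement of $\bar\Omega$, the map $g$ is a M\"obius transformation. For flexible pieces this is $(*)$, and for thrice-punctured spheres it is automatic.

We first prove the following claim. Let $A_0\Omega,\dots,A_k\Omega$ be disjoint M\"obius images of $\Omega$, and let $w$ be a solution for the coefficient $\sum(A_j)_*\mu$. Then $w$ agrees on $A_0\Omega$ with $g\circ A_0^{-1}$ followed by a M\"obius transformation. This is clear for $k=0$. For $k>0$, write $w=w'\circ g\circ A_k^{-1}$. For $j<k$, the connected open set $A_j\Omega$ misses $A_k\bar\Omega$, so $g\circ A_k^{-1}$ is a M\"obius transformation on it. Thus $w'$ is a solution for a configuration of the same kind with $k$ images, and the claim follows by induction.

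Now let $G_i=qf(m,y_i)$ converge to $G$. Normalise so that the Riemann maps of the lower components $\Omega_i$ converge to that of $\Omega$. Let $\mu_i$ be the lift of our coefficient to $\Omega_i$, extended by zero, and let $w_i$ be the normalised solution, which conjugates $G_i$ to $qf(m',y_i)$. After passing to a subsequence, $G_i$ converges geometrically to a group $H\supset G$, and $w_i$ converges to a quasi-conformal map $w$. It suffices to show that $wGw^{-1}$ is conjugate to $\rho_{m'}(\nu)$ as a marked group.

The coefficient $\mu_w$ of $w$ is $H$-invariant, so it vanishes almost everywhere on $\Lambda_H$. By the convergence of limit sets, $\Omega$ is a component of the region of discontinuity $\Omega_H$. On $\Omega$ we have $\mu_i\to\mu$, so $\mu_w=h_*\mu$ on $h\Omega$ for each $h\in H$.

We show that $\mu_w=0$ on the rest of $\Omega_H$. A small disc $D$ around a point $z\in\Omega_H$ misses $\Lambda_{G_i}$ for large $i$. If it lies in the upper component for infinitely many $i$, then $\mu_w=0$ on $D$. Otherwise $D\subset\Omega_i$ for large $i$, and the hyperbolic metrics of the $\Omega_i$ are uniformly comparable to the spherical metric near $z$. The projections of $z$ to the surface $m$ then stay in a compact set. For if not, non-trivial parabolic elements of the $G_i$ would subconverge to the identity, contrary to J\o rgensen's inequality. So there are $h_i\in G_i$ for which $h_i^{-1}(z)$ stays in a compact subset of $\Omega$. Being isometries of $\Omega_i$, they subconverge to some $h\in H$, and $z\in h\Omega$.

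Thus $\mu_w$ is the sum of the transported coefficients on the disjoint translates of $\Omega$. Approximate it by finite sums and apply the claim. We find that $w=A\circ g$ on $\Omega$ for a M\"obius transformation $A$. Hence $w\gamma w^{-1}=Ag\gamma g^{-1}A^{-1}$ for all $\gamma\in G$, as required.

Conversely, assume continuity. Put $Y^0=\nu$, $\sigma_0=\sigma^m$ and $\sigma=\sigma^{m'}$. By Proposition \ref{twist}, the disc $Y_\sigma(t)$ is constant for every choice of $p$. Let $\varphi=\sigma(\nu)-\sigma_0(\nu)$, and let $W$ be a flexible piece. If $W$ is adjacent to a rigid piece, then Proposition \ref{expansion}(4) with $Q=\varphi$ shows that $\varphi$ has no first non-zero coefficient at the corresponding puncture. So $\varphi=0$ on $W$. If $\dim T_\nu=1$ and $W$ has no rigid neighbour, then $W$ is a four-times punctured sphere with two punctures $p,p^*$ coming from the same curve. Proposition \ref{expansion}(1) with $Q=\varphi$ gives $\varphi_1\varphi_1^*=0$. A non-zero element of $\QD(W)$ has poles at all four punctures, so again $\varphi=0$.
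\end{proof}

\begin{corollary}
For every point $\rho_m(\nu)$ of $\Bb_m$, there is an analytic subset of $\teich(\bar S)$ through $m$, of dimension at least $d-\dim_{\mathbb C}T_\nu\ge1$, such that the change of basepoint from $m$ to any of its points is continuous at $\rho_m(\nu)$.
\end{corollary}
\begin{proof}
Take the fibre through $m$ of the holomorphic map $m'\mapsto\sigma^{m'}(\nu)$, whose target has the same dimension as $T_\nu$.
\end{proof}

In spite of this, no non-trivial change of basepoint is continuous on an open part of the boundary.

\begin{theorem}\label{allpairs}
Suppose that $\dim_{\mathbb C}\teich(S)\ge2$ and $m\ne m'$. Then the change of basepoint from $m$ to $m'$ is discontinuous at each point of a dense subset of $\Bb_m$. In particular, a mapping class extends continuously to $\bar B_m$ if and only if it fixes $m$.
\end{theorem}
\begin{proof}
Suppose that the change is continuous at every point of a non-empty open subset $O$ of $\Bb_m$. By (F4), $O$ contains a maximal cusp $\rho=\rho_m(P)$. Put $\rho'=\rho_{m'}(P)$.

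For $\gamma\in P$, let $W_\gamma$ be the component of $S\setminus(P\setminus\gamma)$ containing $\gamma$. Choose end invariants $\nu_i$ with multiple curve $P\setminus\gamma$, and with conformal structures on $W_\gamma$ in which the length of $\gamma$ tends to $0$. These give boundary points since $d\ge2$, and $\dim T_{\nu_i}=1$. By (F2), $\rho_m(\nu_i)\to\rho$ and $\rho_{m'}(\nu_i)\to\rho'$. For large $i$ we have $\rho_m(\nu_i)\in O$, so $\nu_i$ satisfies $(*)$ by Theorem \ref{criterion}. In the limit, $\rho$ and $\rho'$ are conjugate on $\pi_1(W_\gamma)$, and this holds for every $\gamma\in P$.

Consider the action of $\pi_1(S)$ on the tree dual to $P$. The stabiliser of a vertex $v$ is a pants group, whose image has trivial centraliser. So there is a unique M\"obius transformation $A_v$ conjugating $\rho$ to $\rho'$ on it. The stabilisers of two adjacent vertices lie in a common conjugate of some $\pi_1(W_\gamma)$, so $A_v$ is independent of $v$. Call it $A$. For $a\in\pi_1(S)$, uniqueness gives $A_{av}=\rho'(a)A_v\rho(a)^{-1}$, that is, $\rho'(a)=A\rho(a)A^{-1}$. Thus $\rho$ and $\rho'$ are conjugate, and their lower conformal structures $m$ and $m'$ coincide. This proves the first assertion. The second follows, since the action of $h$ on the slice is the change from $m$ to $h^{-1}m$ followed by a homeomorphism of compactifications.
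\end{proof}

\begin{remark}
We do not know whether $(*)$ is necessary for continuity when $\dim_{\mathbb C}T_\nu\ge2$ and some flexible piece has only flexible neighbours. The leading terms in \eqref{series} then involve Fourier coefficients of quadratic differentials on a neighbouring piece. Such a coefficient may vanish for all differentials, and we have no substitute for Lemma \ref{nonzero}. None of the other results of this paper depends on this case.
\end{remark}

\end{document}
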